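\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep,label=\rm(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[The integral Springer theorem]{The integral Springer theorem for quadratic lattices over arbitrary Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Dedekind domain of characteristic different from $2$, and let $S$ be its integral closure in a field extension of odd degree. We prove that an isotropic quadratic $R$-lattice of rank at least three represents every $R$-lattice that it represents over $S$. Hu, Liu and Xu obtained this when $2$ is a unit of $R$, and predicted that the restriction is unnecessary.

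In the local case, we show that representations descend along odd degree extensions of every complete discrete valuation ring. In characteristic different from $2$, we also prove the norm principle for relative integral spinor norms in all finite extensions. Imperfect residue fields of characteristic $2$ are allowed, and no classification of lattices is used.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Springer \cite{Sp52}, a field extension of odd degree creates no new representations between quadratic spaces. The integral counterpart of this statement was first studied by Earnest and Hsia \cite{EH77,EH78}, in the context of spinor genera. Xu \cite{Xu99} conjectured that it holds for indefinite lattices of rank at least three over rings of algebraic integers, and proved this when $2$ is unramified in the base field. He \cite{He23} settled the conjecture by means of Beli's theory of dyadic lattices, including the representation theorem \cite{Be19}. For definite lattices the statement is false \cite{DKKY}. There are also versions for unimodular forms over semilocal rings; see \cite{GN21} and the references there.

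Hu, Liu and Xu \cite[Question 1.1]{HLX} raised the problem for quadratic lattices over a general Dedekind domain $R$. They solved it for isotropic lattices of rank at least three when $2$ is invertible in $R$, and gave examples showing that both the isotropy and the rank condition are needed. They also expressed the expectation that $2$ need not be invertible \cite[Remark 1.3(2)]{HLX}. The obstacle is local. The proofs mentioned above start from an explicit criterion for one lattice to represent another, and the criteria they use require either that $2$ is a unit or that the residue field is finite. A ring as simple as $\mathbb{Z}[t]_{(2)}$ satisfies neither condition.

In this paper, we confirm this expectation (Theorem \ref{thm:global}). The two local ingredients, descent of representations (Theorem \ref{thm:local}) and the norm principle (Theorem \ref{thm:norm}), are proved without any representation criterion. We regard a representation as a totally isotropic graph in an auxiliary lattice, and follow a single invariant of that lattice: the largest value taken by the bilinear form on a pair of isotropic vectors. At this level, Kneser's form of Witt's theorem \cite{Kn72} allows us to treat the graph one vector at a time. The passage from the local results to the global one follows the strategy of \cite{Xu99,HLX}.

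We first fix notation. For standard facts on quadratic spaces and spinor norms we refer to \cite{OM}.

\medskip
\noindent\textbf{General settings.}

Let $R$ be a Dedekind domain with fraction field $F$. A \emph{lattice} is a finitely generated torsion-free $R$-module $L$ with a quadratic form $Q$ on $FL=F\otimes L$. The form may be degenerate unless we say otherwise. We put
\[
B(x,y)=Q(x+y)-Q(x)-Q(y).
\]
A vector $x$ is \emph{isotropic} if $Q(x)=0$, and a submodule is \emph{totally isotropic} if $Q$ vanishes on it. A space is isotropic if it has a non-zero isotropic vector. We say that $M$ \emph{represents} $N$ if there is a linear map $N\to M$ preserving $Q$.

Throughout, $E/F$ is a finite field extension and $S$ is the integral closure of $R$ in $E$. We write $L_S=S\otimes L$ and $V_E=E\otimes V$.

For $Q(z)\ne0$, let $\tau_z(v)=v-B(v,z)Q(z)^{-1}z$. If $\chr F\neq2$ and $V$ is non-degenerate, we combine the determinant and the spinor norm $\theta$ into the homomorphism
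\[
\delta=(\det,\theta):O(V)\longrightarrow \mathcal{D}(F):=\{\pm1\}\times F^\times/F^{\times2},\qquad \delta(\tau_z)=(-1,Q(z)).
\]
Its kernel is denoted by $O'(V)$. We define $\Nm_{E/F}:\mathcal{D}(E)\to\mathcal{D}(F)$ by
\[
\Nm_{E/F}(\varepsilon,a)=(\varepsilon^{[E:F]},\N_{E/F}(a)).
\]

\medskip
\noindent\textbf{Local settings.}

When $R$ is a complete discrete valuation ring, let $\p=\pi R$ be its maximal ideal and $k$ its residue field. The absolute value $|\cdot|$ of $F$ is extended to an algebraic closure. The ring $S$ is then a complete discrete valuation ring, with residue field $k_S$ say. It is free over $R$, and $[E:F]$ is the product of the ramification index and $[k_S:k]$ \cite[Chapter II, \S2]{Se}.

For a lattice $L$, we write $\|\cdot\|$ for the maximum norm on $FL$, or on $EL$, in a basis of $L$. A vector of $L$ is \emph{primitive} if it has norm $1$. For bounded sets $X$ and $Y$, the symbols $|Q(X)|$ and $|B(X,Y)|$ denote the largest absolute values that occur.

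\medskip
Our main result is the following.

\begin{thm}\label{thm:global}
Let $R$ be a Dedekind domain with $\chr F\ne2$, and let $M$ and $N$ be non-degenerate $R$-lattices. Assume that one of the following conditions holds:
\begin{enumerate}
\item $FM$ is isotropic and $\dim FM\ge3$;
\item $R$ is semilocal.
\end{enumerate}
If $[E:F]$ is odd and $M_S$ represents $N_S$, then $M$ represents $N$.
\end{thm}

Both cases come from a statement on spinor genera that has no hypothesis on $FM$. Here the subscript $\p$ denotes completion at a maximal ideal $\p$ of $R$.

\begin{thm}\label{thm:spinor}
Let $R$ be a Dedekind domain with $\chr F\ne2$, let $M$ and $N$ be non-degenerate $R$-lattices, and put $V=FM$. Suppose that $[E:F]$ is odd and $M_S$ represents $N_S$. Then $N$ can be embedded isometrically in $V$ in such a way that, for every $\p$, there is $\gamma_\p\in O'(V_\p)$ with $\gamma_\p N_\p\subseteq M_\p$.
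\end{thm}

\begin{re}
When $2\in R^\times$, Theorem \ref{thm:global}(i) is the main theorem of \cite{HLX}, where a version for spinor genera is also proved. Over number fields, Theorem \ref{thm:spinor} and strong approximation \cite[104:4]{OM} give another proof of He's theorem, independent of Beli's theory.
\end{re}

We turn to the local results. The first one holds in every characteristic.

\begin{thm}\label{thm:local}
Let $R$ be a complete discrete valuation ring and let $[E:F]$ be odd. Let $L$ be a lattice and $\varphi:L\to R^n$ a linear map. If $\varphi_S:L_S\to S^n$ has a linear section with totally isotropic image, then so does $\varphi$.

In particular, for any lattices $M$ and $N$, if $M_S$ represents $N_S$, then $M$ represents $N$.
\end{thm}

For lattices $N\subseteq M$ with $V=FM$ non-degenerate, put
\[
X(M/N)=\{g\in O(V)\mid gN\subseteq M\},\qquad X^+(M/N)=X(M/N)\cap O^+(V).
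\]
Up to inversion, which does not affect $\delta$, these are the sets considered by Hsia, Shao and Xu \cite{HSX}.

\begin{thm}\label{thm:norm}
Let $R$ be a complete discrete valuation ring with $\chr F\neq2$, and let $N\subseteq M$ be lattices with $FM$ non-degenerate. Then $\delta(X(M/N))$ is a group, and for every finite extension $E/F$ we have
\[
\Nm_{E/F}\,\delta(X(M_S/N_S))\subseteq\delta(X(M/N)).
\]
In particular, $\N_{E/F}\,\theta(X^+(M_S/N_S))\subseteq\theta(X^+(M/N))$, and the case $N=M$ gives $\N_{E/F}\,\theta(O^+(M_S))\subseteq\theta(O^+(M))$.
\end{thm}

\begin{re}
For finite extensions of $\mathbb{Q}_p$, the descent of representations, the group property and the norm principle for $\theta$ are due to \cite{HSX,Xu99,He23}. For $2\in R^\times$, they are treated in \cite{HLX}. Theorems \ref{thm:local} and \ref{thm:norm} add all the remaining residue fields of characteristic $2$, and the proofs do not distinguish these cases from the known ones.
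\end{re}

The paper is arranged as follows. Section \ref{sec:level} introduces the hyperbolic level of a lattice and shows that it is unchanged by extensions of odd degree. Section \ref{sec:trans} gives the version of Kneser's theorem that we need. We prove Theorem \ref{thm:local} in Section \ref{sec:local}, and a more general form of Theorem \ref{thm:norm} in Section \ref{sec:norm}. The remaining main results are deduced in Section \ref{sec:proofs}.

\section{The hyperbolic level of a lattice}\label{sec:level}

We shall use two classical theorems over fields.
\begin{itemize}
\item \emph{Springer's theorem} \cite[Corollary 18.5]{EKM}. In any characteristic, an anisotropic quadratic form remains anisotropic over an extension of odd degree.
\item \emph{Knebusch's norm principle} \cite[Theorem VII.5.1]{Lam}. If $\chr F\ne2$, $U$ is a non-degenerate space over $F$, and $a\in E^\times$ is a value of $U_E$, then $\N_{E/F}(a)$ is a product of $[E:F]$ non-zero values of $U$.
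\end{itemize}

\begin{lem}\label{lem:span}
Let $W$ be a quadratic space over a field $k$, and let $k'/k$ have odd degree. Then every isotropic vector of $W_{k'}$ is a $k'$-linear combination of isotropic vectors of $W$.
\end{lem}
\begin{proof}
Suppose that some isotropic $u\in W$ has $B(u,W)\neq0$. The vectors $v$ with $B(u,v)\ne0$ span $W$, and for each of them $v-Q(v)B(u,v)^{-1}u$ is isotropic. Hence $W$ is spanned by isotropic vectors. If there is no such $u$, the isotropic vectors form a subspace $W_0$ with $B(W_0,W)=0$, and we apply Springer's theorem to the anisotropic space $W/W_0$.
\end{proof}

From here to the end of Section \ref{sec:norm}, $R$ is a complete discrete valuation ring.

\begin{defn}
The \emph{hyperbolic level} of a lattice $L$ is
\[
\ell(L)=\max\{|B(u,u')|\;:\;u,u'\in L,\ Q(u)=Q(u')=0\}.
\]
For a real number $\rho>0$ and $x\in FL$, we put
\[
\nu_\rho(x)=\max\{\|x\|,\ (|Q(x)|/\rho)^{1/2}\},\qquad L(\rho)=\{x\in L\;:\;|Q(x)|\le\rho\}.
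\]
\end{defn}

\begin{lem}\label{lem:bound}
If $\rho>0$ and $\rho\ge \ell(L)$, then
\begin{equation}\label{eq:bound}
|B(x,y)|\le\rho\,\nu_\rho(x)\nu_\rho(y)\qquad(x,y\in FL).
\end{equation}
Hence $L(\rho)$ is a sublattice of full rank. If $FL$ is anisotropic, then $|B(x,y)|^2\le|Q(x)Q(y)|$.
\end{lem}
\begin{proof}
We may assume that $x$ and $y$ are primitive. Put $a=Q(x)$, $b=B(x,y)$ and $c=Q(y)$, where we may assume $|a|\ge|c|$. Suppose that
\[
|b|^2>\max\{\rho,|a|\}\max\{\rho,|c|\}.
\]
Then $|b|>\rho$, $|b|>|c|$ and $|b|^2>\rho|a|$. If $a=0$, then $x$ and $y$ are isotropic, which contradicts $\rho\ge\ell(L)$. So $a\neq0$. As $|b|^2>|ac|$, Hensel's lemma shows that $aT^2+bT+c$ has roots $t_1,t_2\in F$ with $|t_1|=|c/b|<|t_2|=|b/a|$. The vectors $u_i=t_ix+y$ are isotropic, $u_1\in L$, and
\[
|B(u_1,u_2)|=|Q(u_1-u_2)|=|b|^2/|a|>\rho.
\]
So $u_2\notin L$, and thus $|t_2|>1$. But then $t_2^{-1}u_2\in L$ and $|B(u_1,t_2^{-1}u_2)|=|b|>\rho$, again a contradiction. This proves \eqref{eq:bound}, and the assertion on $L(\rho)$ follows. For the last assertion, let $\rho$ tend to $0$.
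\end{proof}

Since $L(\rho)$ contains all isotropic vectors of $L$, it has the same hyperbolic level as $L$.

\begin{lem}\label{lem:pair}
Let $c\in F^\times$ and $r=|c|$, and let $K$ be a lattice with $|Q(K)|\le r$. Suppose that $z\in K$ satisfies $|Q(z)|<r$ and $|B(z,K)|=r$. Then there are isotropic vectors $e,f\in K$ with $B(e,f)=c$ and $e\equiv z\pmod{\p K}$. Consequently $\ell(K)=r$ and $K=(Re+Rf)\perp K_1$ for some $K_1$. Moreover, $K$ is generated by isotropic vectors $u$ with $|B(u,K)|=r$.
\end{lem}
\begin{proof}
Choose $w\in K$ with $B(z,w)=c$. By Hensel's lemma, $e=z+tw$ is isotropic for some $t\in\p$. Multiply $w$ by a unit so that $B(e,w)=c$, and put $f=w-c^{-1}Q(w)e$. The splitting follows from $|B(K,K)|\le r$. As generators, take $e$, $f$ and $e+v-c^{-1}Q(v)f$ for $v\in K_1$.
\end{proof}

\begin{lem}\label{lem:split}
Let $\rho>0$ and $\rho\ge\ell(L)$. There is a decomposition $L=A\oplus Z$, not necessarily orthogonal, such that
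\[
|Q(Z)|\le\rho\qquad\text{and}\qquad |Q(a)|>\rho\|a\|^2\quad\text{for all }0\neq a\in FA.
\]
For any finite extension $E/F$ and any $\rho'\ge\max\{\rho,\ell(L_S)\}$, we have
\[
L_S(\rho')=A_S(\rho')\oplus Z_S.
\]
\end{lem}
\begin{proof}
By the elementary divisor theorem, we can write $L=A\oplus Z$ and $L(\rho)=A'\oplus Z$ with $A'\subseteq\p A$. No primitive vector of $A$ lies in $L(\rho)$, which gives the first assertion. The second holds because $L_S(\rho')$ is a module containing $Z_S$.
\end{proof}

We call this a \emph{splitting at level $\rho$}. The proof of the next lemma uses the two residue forms of an anisotropic space, as in \cite{Sp55}.

\begin{lem}\label{lem:odd}
Suppose that $[E:F]$ is odd, and let $L=A\oplus Z$ be a splitting at level $\rho$.
\begin{enumerate}
\item $FA$ has a basis $a_1,\dots,a_m$ such that $|Q(\sum\lambda_ia_i)|=\max_i|\lambda_i^2Q(a_i)|$ for all $\lambda_i\in E$.
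\item $|Q(a)|>\rho\|a\|^2$ for all $0\ne a\in EA$.
\item $\ell(L_S)=\ell(L)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Lemma \ref{lem:bound}, the sets $\Lambda_j=\{a\in FA\mid Q(a)\in\p^j\}$ are modules. They are bounded, so they are lattices on $FA$, and $\Lambda_0\supseteq\Lambda_1\supseteq\Lambda_2=\p\Lambda_0$. Write $\Lambda_0=A_0\oplus A_1$ with $\Lambda_1=\p A_0\oplus A_1$. For $j=0,1$, the form $\pi^{-j}Q$ is anisotropic on $A_j/\p A_j$, and it remains so over $k_S$. Thus, if $x_j\in EA_j$ has maximum norm $m_j$ in a basis of $A_j$, then $|Q(x_j)|=|\pi|^jm_j^2$. These two values are distinct unless both vanish, because the ramification index is odd. Lemma \ref{lem:bound} also gives $B(A_0,A_1)\subseteq\p$, so that $|B(x_0,x_1)|\le|\pi|m_0m_1$. Hence $|Q(x_0+x_1)|=\max\{m_0^2,|\pi|m_1^2\}$. We take the union of bases of $A_0$ and $A_1$.

(ii) This follows from (i) and $|Q(a_i)|>\rho\|a_i\|^2$.

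(iii) By \eqref{eq:bound}, $|B(a_i,Z)|^2\le\rho|Q(a_i)|$. Hence (i) gives $|B(a,Z_S)|^2\le\rho|Q(a)|$ for $a\in EA$. If $a+z\in A_S\oplus Z_S$ is isotropic, it follows that $|Q(a)|\le\rho$. Since $EA$ is anisotropic, the last assertion of Lemma \ref{lem:bound} applies to it. So any two isotropic vectors $u,u'\in L_S$ satisfy $|B(u,u')|\le\rho$. As $\rho$ can be any positive number with $\rho\ge\ell(L)$, we get $\ell(L_S)\le\ell(L)$. The reverse inequality is clear.
\end{proof}

\section{Transitivity on affine quadrics}\label{sec:trans}

Let $V$ be a quadratic space over $F$. For $z,w\in V$, put
\[
n(z,w)=1+B(z,w)+Q(z)Q(w).
\]
In the Clifford algebra we have $(1+zw)(1+wz)=n(z,w)$. If $n=n(z,w)\ne0$, conjugation by $1+zw$ is an isometry $T_{z,w}$ of $V$, with inverse $T_{w,z}$. Explicitly,
\begin{equation}\label{eq:T}
\begin{split}
T_{z,w}(v)=v&+n^{-1}\bigl[(1+B(z,w))B(v,w)-Q(w)B(v,z)\bigr]z\\
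&-n^{-1}\bigl[B(v,z)+Q(z)B(v,w)\bigr]w.
\end{split}
\end{equation}
Whenever $\delta$ is defined, $\delta(T_{z,w})=(1,n(z,w))$. If $z$ is isotropic and $B(z,w)=0$, then $T_{z,w}$ is an Eichler transformation. For isotropic $e,f$ with $B(e,f)\neq0$ and $a\in F^\times$, the isometry $t_a=\tau_{e+f}\tau_{e+af}$ sends $e$ to $ae$ and $f$ to $a^{-1}f$, and $\delta(t_a)=(1,a)$.

Let $r=|c|$ with $c\in F^\times$, and let $K\subseteq V$ be a lattice, of any rank, with $|Q(K)|\le r$. We denote by $G(K,r)$ the group generated by
\[
\tau_z\quad(z\in K,\ |Q(z)|=r)\qquad\text{and}\qquad T_{z,w/c}\quad(z,w\in K,\ |n(z,w/c)|=1).
\]
By \eqref{eq:T}, every $h\in G(K,r)$ satisfies
\begin{equation}\label{eq:G}
hv-v\in K\qquad\text{whenever } v\in V \text{ and }|B(v,K)|\le r.
\end{equation}
Part (i) of the next lemma is a form of Kneser's theorem \cite{Kn72}. We prove it because we need the generators described in (ii).

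\begin{lem}\label{lem:trans}
Let $x,x'\in V$ satisfy $Q(x)=Q(x')$, $x'-x\in K$ and $|B(x,K)|=r$.
\begin{enumerate}
\item If $\ell(K)<r$ or $|B(x',K)|=r$, then $x'=hx$ for some $h\in G(K,r)$.
\item Suppose that $\ell(K)<r$ and $K=K'\oplus K''$ with $|Q(K'')|<r$. Fix bases of $K'$ and $K''$. Then $h$ can be chosen as a product of generators of the following two kinds:
\begin{enumerate}[label=\rm(\alph*)]
\item $\tau_z$ or $T_{z,w/c}$, with $z,w\in K'$;
\item $T_{v,\lambda w/c}$, where $\lambda\in R$ and $v,w$ are basis vectors, at least one of which lies in $K''$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Replacing $Q$ by $c^{-1}Q$, we may assume $c=1$. We repeatedly replace $x$ or $x'$ by its image under a generator. By \eqref{eq:G}, this preserves the hypotheses.

\smallskip
\textbf{Case I: $\ell(K)=1$.}
Write $K=(Re+Rf)\perp K_1$ as in Lemma \ref{lem:pair}. If $B(x,e)$ and $B(x,f)$ both lie in $\p$, choose $w\in K_1$ with $B(x,w)\in R^\times$ and apply $T_{e,w}$. This makes $B(x,f)$ a unit. Using $\tau_{e+f}$ and the $t_a$ with $a\in R^\times$, we can therefore arrange that $B(x,f)=1$. We do the same for $x'$. Then
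\[
x=e+\beta f+v,\qquad x'=e+\beta'f+v',
\]
where $v$ and $v'$ are orthogonal to $e$ and $f$, and $v-v'\in K_1$. Now $T_{f,v-v'}(x)=e+\beta''f+v'$ for some $\beta''$. Comparing the values of $Q$ gives $\beta''=\beta'$.

\smallskip
\textbf{Case II: $\ell(K)<1$.}
It is enough to prove (ii), since we may take $K''=0$. Let $K^\circ=\{z\in K\mid Q(z)\in\p\}$. By Lemma \ref{lem:pair}, $B(K^\circ,K)\subseteq\p$.

Let $v,w\in K$ with $B(x,v)\in R^\times$, and suppose that
\[
\text{(1) }\ v\in K^\circ,\qquad\text{or}\qquad\text{(2) }\ w\in K^\circ\text{ and }B(x,w)\in\p.
\]
We claim that for each $a\in R$ there are $\lambda,b\in R$ with
\begin{equation}\label{eq:step}
T_{v,\lambda w}(x)=x+aw+bv.
\end{equation}
Indeed, $n(v,\lambda w)\equiv1\pmod\p$ for all $\lambda\in R$, and by \eqref{eq:T} it suffices to solve
\[
a\,n(v,\lambda w)+\lambda B(x,v)+\lambda^2Q(v)B(x,w)=0.
\]
Modulo $\p$ this reads $a+\lambda B(x,v)=0$, so Hensel's lemma proves the claim. In case (1), the move \eqref{eq:step} does not change $B(x,v)$ modulo $\p$. In case (2), formula \eqref{eq:T} gives $b\in\p$, so the move does not change $B(x,z)$ modulo $\p$ for any $z\in K$. We also note that
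\begin{equation}\label{eq:rigid}
Q(x+bv)=Q(x),\quad B(x,v)\in R^\times,\quad bQ(v)\in\p\quad\Longrightarrow\quad b=0.
\end{equation}

Suppose first that $B(x,v)$ is a unit for some basis vector $v$ of $K''$. For each other basis vector $w$ of $K$ in turn, use \eqref{eq:step} to remove the $w$-coordinate of $x'-x$. At the end $x'-x\in Rv$, so $x'=x$ by \eqref{eq:rigid}.

Suppose next that $B(x,K'')\subseteq\p$. Choose a basis vector $v$ of $K'$ with $B(x,v)\in R^\times$, and apply \eqref{eq:step} for each basis vector $w$ of $K''$. This reduces us to the case $z:=x'-x\in K'$. We have $B(x,z)=-Q(z)$. If $Q(z)$ is a unit, then $\tau_zx=x'$. Otherwise case (2) applies with $w=z$ and $a=1$. It moves $x$ to $x'+bv$ with $b\in\p$, and $b=0$ by \eqref{eq:rigid}.
\end{proof}

\section{Descent of representations over complete discrete valuation rings}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
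We use induction on $n$, the case $n=0$ being trivial. Let $s:S^n\to L_S$ be a section with totally isotropic image $\Gamma$. Put $J=\ker\varphi$ and $r=\ell(L)$. By Lemma \ref{lem:odd}(iii), $r=\ell(L_S)$.

If $r=0$, the isotropic vectors of $FL$ form a subspace $W_0$. By Lemma \ref{lem:span}, $\Gamma\subseteq(L\cap W_0)_S$. Hence $\varphi$ maps $L\cap W_0$ onto $R^n$, and we are done.

Assume that $r>0$ and put $K=J_S(r)$. Since $\Gamma\subseteq L_S(r)$, we have
\[
L_S(r)=\Gamma\oplus K,\qquad|B(\Gamma,K)|\le r.
\]

\smallskip
\textbf{Step 1: we may assume that $|B(\Gamma,K)|=r$.}
Suppose that $|B(\Gamma,K)|<r$. Take isotropic vectors $\gamma+z$ and $\gamma'+z'$ in $\Gamma\oplus K$ on which $B$ has absolute value $r$. Then $|Q(z)|<r$ and $|B(z,z')|=r$. By Lemma \ref{lem:pair}, there are isotropic $e,f\in K$ with $|B(e,f)|=r$. The plane $Se+Sf$ splits $L_S(r)$, so we can write
\[
s(x)=\alpha(x)e+\beta(x)f+s_1(x),
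\]
where $\alpha,\beta:S^n\to S$ are linear and $s_1(x)$ is orthogonal to $e$ and $f$. If $\alpha(S^n)=aS\ne0$, replace $(\alpha,\beta)$ by $(a^{-1}\alpha,a\beta)$. If $\alpha=0$, replace it by $(\alpha',0)$ with $\alpha'$ any surjective linear form. In both cases we obtain a section with totally isotropic image, for which $|B(\Gamma,f)|=r$.

\smallskip
\textbf{Step 2: a rational isotropic vector.}
After renumbering the standard basis $\varepsilon_1,\dots,\varepsilon_n$ of $R^n$, the vector $u=s(\varepsilon_1)$ satisfies $|B(u,K)|=r$. Put $P=\varphi^{-1}(R\varepsilon_1)$. Then $P_S(r)=Su\oplus K$. Lemmas \ref{lem:pair} and \ref{lem:odd}(iii) give $\ell(P)=\ell(P_S)=r$.

Let $P=A\oplus Z$ be a splitting at level $r$. Then $u\in A_S(r)\oplus Z_S$, and by Lemma \ref{lem:odd}(ii) all vectors of $A_S(r)$ have norm less than $1$. Since $\varphi_S(u)=\varepsilon_1$, we must have $\varphi(Z)=R\varepsilon_1$. In particular $\varphi(P(r))=R\varepsilon_1$. By Lemma \ref{lem:pair}, applied to $P(r)$, there is therefore an isotropic vector $u'\in P(r)$ with
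\[
\varphi(u')=\varepsilon_1,\qquad|B(u',P(r))|=r.
\]
Now $u'-u\in K$ and $P(r)\subseteq Su'\oplus K$. As $B(u',u')=0$, it follows that $|B(u',K)|=r$.

\smallskip
\textbf{Step 3: induction.}
By Lemma \ref{lem:trans}(i) over $S$, there is $h\in G(K,r)$ with $hu=u'$. By \eqref{eq:G}, $hs$ is again a section of $\varphi_S$, and its image is totally isotropic. Write $\varphi=(\varphi_1,\dots,\varphi_n)$ and put
\[
L_1=\{v\in L\mid B(v,u')=0,\ \varphi_1(v)=0\}.
\]
By flatness, $(L_1)_S$ contains $hs(\varepsilon_j)$ for $j\ge2$. So the induction hypothesis applies to $(\varphi_2,\dots,\varphi_n):L_1\to R^{n-1}$. The section it provides, together with $\varepsilon_1\mapsto u'$, is the required section of $\varphi$.

For the last assertion of the theorem, give $L=M\oplus N$ the form $Q(x)-Q(y)$, for $x\in M$ and $y\in N$, and let $\varphi$ be the projection onto $N$. The sections with totally isotropic image are exactly the graphs of the representations $N\to M$.
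\end{proof}

\section{The norm principle for integral spinor norms}\label{sec:norm}

In this section $\chr F\neq2$ and $V$ is non-degenerate. Let $N$ be a lattice spanning $V$, and let $M\subseteq V$ be a lattice of any rank. No inclusion between them is assumed. We put
\[
\mathcal{X}(M,N)=\{g\in O(V)\mid(g-1)N\subseteq M\}.
\]
These sets are suited to induction on $\rank M$, because for $y\in V$ we have
\begin{equation}\label{eq:stab}
\{g\in\mathcal{X}(M,N)\mid gy=y\}=\mathcal{X}(M\cap y^\perp,N).
\end{equation}
Indeed, $gy=y$ if and only if $(g-1)V$ is orthogonal to $y$.

\begin{thm}\label{thm:X}
\begin{enumerate}
\item $\delta(\mathcal{X}(M,N))$ is a subgroup of $\mathcal{D}(F)$.
\item For every finite extension $E/F$, we have $\Nm_{E/F}\,\delta(\mathcal{X}(M_S,N_S))\subseteq\delta(\mathcal{X}(M,N))$.
\end{enumerate}
\end{thm}

Both parts are trivial for $M=0$, so we assume $M\ne0$. We first prove (i), then (ii) for extensions of odd degree and of degree two, and finally (ii) in general.

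\medskip
\noindent\textbf{The group property.}

Write $\mathcal{X}=\mathcal{X}(M,N)$. Let $L$ be the external direct sum $N\oplus M$, with the form
\[
(y,z)\longmapsto Q(y+z)-Q(y)=B(y,z)+Q(z).
\]
Its level $r=\ell(L)$ is positive, since $N\oplus0$ is totally isotropic and $B(N,M)\ne0$. Choose $c\in F$ with $|c|=r$, and put $K=M(r)$ and $G=G(K,r)$. Then
\[
\ell(K)=\ell(M)\le r,\qquad L(r)=N\oplus K,\qquad|B(N,K)|\le r.
\]
For $g\in\mathcal{X}$ and $y\in N$, the vector $(y,gy-y)\in L$ is isotropic. Hence $(g-1)N\subseteq K$, and \eqref{eq:G} shows that $G\mathcal{X}=\mathcal{X}$. In particular $G\subseteq\mathcal{X}$. Put
\[
\Delta=\{(1,a),\ (-1,ca)\mid a\in R^\times\}.
\]
This is a subgroup of index $2$ in $\mathcal{D}(F)$, and it contains $\delta(G)$. If $\ell(M)=r$, then $\delta(G)=\Delta$, because $G$ contains $\tau_{e+f}$ and $t_a$ for $a\in R^\times$, with $e,f$ as in Lemma \ref{lem:pair}.

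Consider the condition
\begin{equation}\tag{$*$}
\text{there is }z\in K\text{ with }\ |Q(z)|<r,\quad|B(z,N)|<r,\quad|B(z,K)|=r.
\end{equation}

\begin{lem}\label{lem:star}
\begin{enumerate}
\item If $(*)$ holds, then $\ell(M)=r$ and $\delta(\mathcal{X})=\mathcal{D}(F)$.
\item If $(*)$ fails, then $|B(gN,K)|=r$ for all $g\in\mathcal{X}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $e,f$ from Lemma \ref{lem:pair}, with $e\equiv z\pmod{\p K}$. Then $\ell(M)=r$ and $B(e,N)\subseteq c\p$. Since
\[
t_\pi v-v=(\pi-1)c^{-1}B(v,f)e+(\pi^{-1}-1)c^{-1}B(v,e)f,
\]
we have $t_\pi\in\mathcal{X}$. Hence $\delta(\mathcal{X})\supseteq\Delta\cup(1,\pi)\Delta=\mathcal{D}(F)$.

(ii) Suppose that $|B(gN,K)|<r$. We show that $(*)$ holds. For $y\in N$, put $z_y=gy-y\in K$. Modulo $c\p$ we have $B(y,w)\equiv-B(z_y,w)$ for all $w\in K$. Moreover $Q(z_y)=B(gy,z_y)\equiv0$, and thus
\[
B(y',z_y)\equiv-B(z_{y'},z_y)\equiv0\qquad(y,y'\in N).
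\]
If $|B(z_y,K)|=r$ for some $y$, then $z_y$ satisfies $(*)$. Otherwise $|B(N,K)|<r$. In that case, take isotropic vectors $(y,z),(y',z')\in N\oplus K$ realizing $\ell(L)=r$. Then $|Q(z)|=|B(y,z)|<r$ and $|B(z,z')|=r$, so $z$ satisfies $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}(i)]
If $\ell(M)=r$, then $\delta(\mathcal{X})$ is a union of cosets of $\Delta$ that contains $\Delta$. So it is $\Delta$ or $\mathcal{D}(F)$.

If $\ell(M)<r$, Lemma \ref{lem:star} gives $y\in N$ with $|B(y,K)|=r$. By Lemma \ref{lem:trans}(i), $\mathcal{X}y=Gy$. Hence $\mathcal{X}=G\cdot\mathcal{X}(M\cap y^\perp,N)$ by \eqref{eq:stab}. Since $M\cap y^\perp$ has smaller rank than $M$ and $\mathcal{D}(F)$ is abelian, the assertion follows by induction.
\end{proof}

\noindent\textbf{Extensions of odd degree and of degree two.}

Assume that $[E:F]$ is odd or equal to $2$. From now on the data above are formed \emph{over $S$}. Thus
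\[
r=\ell(L_S)=|c|\quad(c\in E),\qquad K=M_S(r),\qquad G=G(K,r).
\]
We keep the notation $\mathcal{X}=\mathcal{X}(M,N)$ for the set over $R$, and we write $\nu$ for the function $\nu_r$ on $EM$. Call $g\in O(V_E)$ \emph{good} if $\Nm_{E/F}\,\delta(g)\in\delta(\mathcal{X})$. By Theorem \ref{thm:X}(i), the good elements form a group. We have to show that it contains $\mathcal{X}(M_S,N_S)$.

\begin{defn}
A subspace $U\subseteq FM$ is \emph{admissible} if each non-zero vector of $U$ is proportional to a vector $x\in M$ with $|Q(x)|\ge r$.
\end{defn}

An admissible subspace is anisotropic, hence non-degenerate. So we may regard $O(U_E)$ as a subgroup of $O(V_E)$.

\begin{lem}\label{lem:good}
\begin{enumerate}
\item If $x\in M$ and $|Q(x)|\ge r$, then $\tau_x\in\mathcal{X}$.
\item If $z,w\in FM$ satisfy $r\nu(z)\nu(w)\le1$ and $|n(z,w)|=1$, then $T_{z,w}\in\mathcal{X}$.
\item If $U$ is admissible, then all elements of $O(U_E)$ are good. If moreover $U_E$ is isotropic, then all elements of $O(V_E)$ are good.
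\end{enumerate}
\end{lem}
\begin{proof}
Since $\ell(L)\le r$, Lemma \ref{lem:bound} gives
\[
|B(N,z)|\le r\nu(z),\qquad|B(z,w)|\le r\nu(z)\nu(w)\qquad(z,w\in FM).
\]
In (i) we get $|B(N,x)|\le(r|Q(x)|)^{1/2}\le|Q(x)|$, as required.

In (ii), take $v\in N$ in \eqref{eq:T}, and recall that $|Q(z)|\le r\nu(z)^2$ and $|Q(w)|\le r\nu(w)^2$. The coefficients of $z$ and $w$ then have absolute values at most $r\nu(w)$ and $r\nu(z)$, respectively. As $\|z\|\le\nu(z)$ and $\|w\|\le\nu(w)$, both terms lie in $M$.

For (iii), note that every reflection of $U$ lies in $\mathcal{X}$ by (i). By Knebusch's norm principle and Theorem \ref{thm:X}(i), every reflection of $U_E$ is good. These reflections generate $O(U_E)$. If $U_E$ is isotropic, then $\delta(O(U_E))=\mathcal{D}(E)$.
\end{proof}

When $[E:F]=2$, choose $\omega\in S$ as follows: a uniformizer if the ramification index is $2$, and otherwise a unit whose residue is not in $k$. Then $S=R\oplus R\omega$ and $|\alpha+\beta\omega|=\max\{|\alpha|,|\beta\omega|\}$ for $\alpha,\beta\in F$. For $x\in M_S$ we write
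\[
x=x_0+\omega x_1\quad(x_0,x_1\in M),\qquad\mu(x)=|Q(\omega x_1)|.
\]

\begin{lem}\label{lem:quad}
Let $[E:F]=2$ and $x\in M_S$. Then $|Q(x_0)|\le\max\{\mu(x),|Q(x)|\}$. If $\mu(x)>|Q(x)|$ and $\mu(x)\ge r$, then $Fx_0+Fx_1$ is admissible.
\end{lem}
\begin{proof}
Write $Q(x)=s_0+s_1\omega$ with $s_i\in F$. The polynomial $Q(x_0+Tx_1)-s_0-s_1T$ vanishes at $\omega$, so it equals $Q(x_1)$ times the minimal polynomial of $\omega$. Therefore
\[
Q(\alpha x_0+\beta x_1)=Q(x_1)\N_{E/F}(\beta-\alpha\omega)+s_0\alpha^2+s_1\alpha\beta\qquad(\alpha,\beta\in F).
\]
Put $m=\max\{|\alpha|,|\beta/\omega|\}$. The first term on the right has absolute value $\mu(x)m^2$, and the other two have absolute value at most $|Q(x)|m^2$. For the first assertion, take $(\alpha,\beta)=(1,0)$. For the second, note that $m\ge1$ whenever $\max\{|\alpha|,|\beta|\}=1$.
\end{proof}

We now distinguish three cases, according to the position of $\ell(M)\le\ell(M_S)$ relative to $r$.

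\begin{lem}\label{lem:case1}
Suppose that $\ell(M)=r$. Then either all elements of $O(V_E)$ are good, or $(*)$ fails over $S$ and all elements of $G$ are good.
\end{lem}
\begin{proof}
Here $\ell(L)=r$, so we may take $c\in F$, and $\delta(\mathcal{X})\supseteq\Delta$. Each generator of $G$ has image $(1,a)$ or $(-1,ca)$ under $\delta$, with $a\in S^\times$. So all elements of $G$ are good. If $[k_S:k]$ is even, then $\Nm_{E/F}\mathcal{D}(E)\subseteq\Delta$ and every element of $O(V_E)$ is good. The same conclusion holds if $\delta(\mathcal{X})=\mathcal{D}(F)$. We may thus assume that $[k_S:k]$ is odd and $\delta(\mathcal{X})=\Delta$, and we must show that $(*)$ fails over $S$.

Let $M=A\oplus Z$ be a splitting at level $r$. By Lemma \ref{lem:good}(i), all reflections of $FA$ lie in $\mathcal{X}$. Hence $|Q(a)|\in r|F^\times|^2$ for $0\ne a\in FA$. Also $A(r)=\{a\in FA: |Q(a)|\le r\}$. It follows that $|Q(a)|=r$ for each primitive vector $a$ of the lattice $A(r)$. So $c^{-1}Q$ is anisotropic on $A(r)/\p A(r)$, and it remains so over $k_S$. Thus $A_S(r)=A(r)_S$, and Lemma \ref{lem:split} gives $K=M(r)_S$.

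Let $\overline{K}=M(r)/\p M(r)$, with the form induced by $c^{-1}Q$. Let $W\subseteq\overline{K}$ consist of the classes of the vectors $z$ with $B(z,N)\subseteq c\p$. Condition $(*)$ over $S$ says that $W_{k_S}$ contains an isotropic vector that is not orthogonal to $\overline{K}$. By Lemma \ref{lem:span}, $W$ would then contain such a vector. So $(*)$ would hold over $R$, and Lemma \ref{lem:star}(i) would contradict $\delta(\mathcal{X})=\Delta$.
\end{proof}

\begin{lem}\label{lem:case2}
Suppose that $\ell(M)<\ell(M_S)=r$. Then all elements of $O(V_E)$ are good.
\end{lem}
\begin{proof}
By Lemma \ref{lem:odd}(iii), $[E:F]=2$. Take isotropic $u,u'\in M_S$ with $|B(u,u')|=r$. If $\mu(u)\ge r$ or $\mu(u')\ge r$, we conclude by Lemmas \ref{lem:quad} and \ref{lem:good}(iii).

Otherwise, choose $\rho$ with $\max\{\ell(M),\mu(u),\mu(u')\}<\rho<r$. By Lemma \ref{lem:quad}, $\nu_\rho(u_i)\le|\omega|^{-i}$ and $\nu_\rho(u'_i)\le|\omega|^{-i}$ for $i=0,1$. Then \eqref{eq:bound}, applied to $M$, gives $|\omega^{i+j}B(u_i,u'_j)|\le\rho$ for all $i,j$. Hence $|B(u,u')|\le\rho<r$, a contradiction.
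\end{proof}

\begin{lem}\label{lem:case3}
Suppose that $\ell(M_S)<r$. Let $x,x'\in V_E$ satisfy $Q(x)=Q(x')$, $x'-x\in K$ and $|B(x,K)|=r$. Then $x'=hx$ for some good $h\in G$.
\end{lem}
\begin{proof}
Choose $\rho$ with $\ell(M_S)<\rho<r$ so that the interval $(\rho,r)$ contains no element of $|E^\times|$. Let $M=A\oplus Z$ be a splitting at level $\rho$. Then $FA$ is admissible, and
\[
K=K'\oplus K'',\qquad K'=A_S(r),\quad K''=Z_S,\quad|Q(K'')|<r.
\]
We apply Lemma \ref{lem:trans}(ii) over $S$, taking a basis of $Z$ as the basis of $K''$. The generators of kind (a) lie in $O(EA)$, so they are good. Since $n$ is symmetric, each generator of kind (b) has the same image under $\delta$ as some
\[
T=T_{v,\lambda\zeta/c},\qquad\lambda\in S,\quad\zeta\in Z,\quad v\text{ a basis vector of }K.
\]
It remains to choose the basis of $K'$ so that all such $T$ are good. By Lemma \ref{lem:pair}, $|B(v,\zeta)|<r$ for every $v\in K$, and clearly $|Q(v)Q(\zeta)|<r^2$. We consider two types of vectors $v\in K$.

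\smallskip
\textbf{Type I: $v\in Ez$ for some $z\in FM$.}
We have $n(v,\lambda\zeta/c)=n(\kappa z,\zeta)$ for some $\kappa\in E$ with
\begin{equation}\label{eq:kappa}
r|\kappa|\nu(z)\nu(\zeta)\le1,\qquad|\kappa B(z,\zeta)|<1,\qquad|\kappa^2Q(z)Q(\zeta)|<1.
\end{equation}
In particular $n(\kappa z,\zeta)$ is a unit. Let $C=F\oplus F\xi$ be the commutative algebra defined by $\xi^2=B(z,\zeta)\xi-Q(z)Q(\zeta)$. Then $n(\kappa z,\zeta)$ is the norm of $1+\kappa\xi$ from $C_E$ to $E$. The norm of $1+\kappa\xi$ from $C_E$ to $C$ is
\[
\prod_i(1+\kappa_i\xi)=\alpha+\beta\xi\qquad(\alpha,\beta\in F),
\]
where the $\kappa_i$ are the conjugates of $\kappa$, counted with multiplicity. They all have absolute value $|\kappa|$. By \eqref{eq:kappa}, $(\kappa\xi)^2$ is a linear combination of $1$ and $\kappa\xi$ with coefficients of absolute value less than $1$. Hence $|\alpha|=1$ and $|\beta|\le|\kappa|$. By transitivity of norms,
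\[
\N_{E/F}\,n(\kappa z,\zeta)=\N_{C/F}(\alpha+\beta\xi)=\alpha^2\,n(\alpha^{-1}\beta z,\zeta).
\]
Lemma \ref{lem:good}(ii) shows that $T_{\alpha^{-1}\beta z,\zeta}\in\mathcal{X}$. So $T$ is good.

\smallskip
\textbf{Type II: $[E:F]=2$ and $\mu(v)>r$.}
By Lemma \ref{lem:quad},
\[
D:=\{t\in K\mid\mu(t)\le r\}=\{t\in M_S\mid t_0\in K,\ \omega t_1\in K\}.
\]
This is an $R$-module containing $Z_S$. It is stable under $\omega$, because
\[
\omega t=-\N_{E/F}(\omega)t_1+\omega(t_0+\mathrm{Tr}_{E/F}(\omega)t_1)
\]
and $|\N_{E/F}(\omega)|\le|\omega|$. So $D$ is an $S$-module. Put $w=\lambda\zeta/c$ and
\[
v'=(1+B(v,w))v-Q(v)w.
\]
Since $v\notin D$, $1+B(v,w)\in S^\times$ and $Q(v)w\in Z_S$, we have $v'\in K\setminus D$. By Lemma \ref{lem:quad}, each of $v$ and $v'$ lies in $U_E$ for some admissible $U$. If $Q(v)=0$, then $T$ is good by the second part of Lemma \ref{lem:good}(iii). Otherwise, expanding gives $Q(v')=n(v,w)Q(v)\neq0$. So $\delta(T)=\delta(\tau_{v'}\tau_v)$, and both reflections are good.

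\smallskip
The chosen basis vectors of $K''$ are of Type I. It therefore suffices to show that $K'$ is spanned by vectors of Types I and II, because over a local ring every spanning set of a free module of finite rank contains a basis.

If $[E:F]$ is odd, take $a_1,\dots,a_m$ as in Lemma \ref{lem:odd}(i). As $|Q(a_i)|\ge r\|a_i\|^2$, the lattice $K'$ consists of the sums $\sum\lambda_ia_i$ with $|\lambda_i^2Q(a_i)|\le r$ for all $i$. So it is spanned by vectors of Type I. If $[E:F]=2$, a vector $v\in K'$ is either of Type II or lies in $D$. In the latter case it is the sum of the vectors $v_0,\omega v_1\in K'$, which are of Type I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}(ii)]
Suppose first that $[E:F]$ is odd or equal to $2$. We use induction on $\rank M$. Let $g\in\mathcal{X}(M_S,N_S)$. By Lemmas \ref{lem:case1} and \ref{lem:case2}, we may assume that one of the following holds:
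\begin{itemize}
\item $(*)$ fails over $S$ and all elements of $G$ are good;
\item $\ell(M_S)<r$, in which case $(*)$ fails over $S$ by Lemma \ref{lem:star}(i).
\end{itemize}
By Lemma \ref{lem:star}(ii), the two sets
\[
\{y\in N:|B(y,K)|<r\}\qquad\text{and}\qquad\{y\in N:|B(gy,K)|<r\}
\]
are proper subgroups of $N$. Choose $y\in N$ outside both. By Lemma \ref{lem:trans}(i) or Lemma \ref{lem:case3}, there is a good $h\in G$ with $hy=gy$. By \eqref{eq:stab},
\[
h^{-1}g\in\mathcal{X}((M\cap y^\perp)_S,N_S).
\]
The lattice $M\cap y^\perp$ is defined over $R$ and has smaller rank than $M$. By induction,
\[
\Nm_{E/F}\,\delta(h^{-1}g)\in\delta(\mathcal{X}(M\cap y^\perp,N))\subseteq\delta(\mathcal{X}).
\]
Hence $g$ is good.

The general case follows by the usual Sylow argument. The assertion is transitive in towers, and purely inseparable extensions have odd degree. So we may assume that $E/F$ is separable. In its Galois closure, let $F'$ be the fixed field of a Sylow $2$-subgroup, and let $R'$ be the valuation ring of $F'$. Then $[F':F]$ is odd, and $E\otimes_FF'$ is a product of fields $E_i$, each obtained from $F'$ by a tower of quadratic extensions. For $g\in\mathcal{X}(M_S,N_S)$, put $\eta=\Nm_{E/F}\,\delta(g)$. The image of $\eta$ in $\mathcal{D}(F')$ is $\prod_i\Nm_{E_i/F'}\,\delta(g)$. It lies in $\delta(\mathcal{X}(M_{R'},N_{R'}))$ by the quadratic case and part (i). Its norm to $F$ is $\eta^{[F':F]}=\eta$, which lies in $\delta(\mathcal{X}(M,N))$ by the case of odd degree.
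\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
The lattices $N_j=N+\pi^jM$ span $V$ and lie in $M$. We have
\[
X(M/N)=\bigcup_{j\ge0}\mathcal{X}(M,N_j),
\]
and the union is increasing. The same holds over $S$, with the lattices $(N_j)_S$. So the theorem follows from Theorem \ref{thm:X}.
\end{proof}

From now on $R$ is a Dedekind domain with $\chr F\neq2$.

\begin{proof}[Proof of Theorem \ref{thm:spinor}]
By Springer's theorem and Witt cancellation, $V$ represents $FN$. So we may assume that $N\subseteq V$. By Witt's extension theorem, there is $g\in O(V_E)$ with $gN_S\subseteq M_S$. Put $\eta=\Nm_{E/F}\,\delta(g)$.

Fix $\p$, and let
\[
Y_\p=\{\gamma\in O(V_\p)\mid\gamma N_\p\subseteq M_\p\}.
\]
The algebra $E\otimes_FF_\p$ is a product of local Artinian algebras. Let $E_i$ be their residue fields and $m_i$ their lengths. Then $S$ maps into the valuation ring $S_i$ of $E_i$, and
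\[
[E:F]=\sum_im_i[E_i:F_\p],\qquad\N_{E/F}(a)=\prod_i\N_{E_i/F_\p}(a)^{m_i}\quad(a\in E).
\]
Some $[E_i:F_\p]$ is odd. So Theorem \ref{thm:local} and Witt's extension theorem give an element $\sigma\in Y_\p$. Put $N'=\sigma N_\p\subseteq M_\p$. Then $Y_\p=X(M_\p/N')\sigma$, and
\[
g\sigma^{-1}\in X\bigl((M_\p)_{S_i}/N'_{S_i}\bigr)\qquad\text{for every }i.
\]
We apply Theorem \ref{thm:norm} to each $E_i/F_\p$ and multiply the results. This gives
\[
\eta\,\delta(\sigma)^{-[E:F]}\in\delta(X(M_\p/N')).
\]
Since $[E:F]$ is odd and $\mathcal{D}(F_\p)$ has exponent $2$, we obtain $\eta\in\delta(Y_\p)$.

Finally, write $g$ as a product of reflections. By Knebusch's norm principle, there is $\gamma\in O(V)$ with $\delta(\gamma)=\eta$. Replacing $N$ by $\gamma N$ replaces each $Y_\p$ by $Y_\p\gamma^{-1}$, and this set meets $O'(V_\p)$.
\end{proof}

The following lemma goes back to Eichler \cite{Ei}. We include the short proof.

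\begin{lem}\label{lem:eichler}
Let $V=H\perp W$ be a non-degenerate space over a field of characteristic different from $2$. Suppose that $W\ne0$ and that $H$ is spanned by isotropic vectors $e,f$ with $B(e,f)=1$. Then $O'(V)$ is generated by the $T_{e,w}$ and $T_{f,w}$ with $w\in W$.
\end{lem}
\begin{proof}
The group $\mathcal{E}$ generated by these elements lies in $O'(V)$ and is normalized by $O(H)\times O(W)$. Let $\gamma\in O(V)$. As in Case I of the proof of Lemma \ref{lem:trans}, we can multiply $\gamma$ on the left by an element of $\mathcal{E}\,O(H)$ so that $\gamma e=e$. A further factor $T_{e,w}$ gives $\gamma f=f$. Thus $O(V)=\mathcal{E}\,O(H)\,O(W)$.

For $w\in W$ with $b=Q(w)\ne0$, we have $(1+ew)(1+fw/b)(1+ew)=(e+f/b)w$ in the Clifford algebra. Hence $\tau_{e+f/b}\tau_w\in\mathcal{E}$, and so $O(V)=\mathcal{E}\,O(H)$. Comparing this relation for $w$ and $aw$ shows that $\mathcal{E}$ contains $t_{a^2}$ for every non-zero scalar $a$. These elements make up $O'(H)$.
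\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Embed $N$ in $V$ and choose $\gamma_\p\in O'(V_\p)$ as in Theorem \ref{thm:spinor}. The condition $\gamma N_\p\subseteq M_\p$ is open in $\gamma\in O(V_\p)$. It suffices to find one $\gamma\in O(V)$ that satisfies it for all $\p$.

(i) Write $V=H\perp W$ as in Lemma \ref{lem:eichler}, and choose a lattice $J$ spanning $W$ with $Q(J)\subseteq R$. There is a finite set $\Sigma$ of maximal ideals such that
\[
N_\p\subseteq M_\p=(R_\p e+R_\p f)\perp J_\p\qquad(\p\notin\Sigma).
\]
By Lemma \ref{lem:eichler}, after inserting trivial factors we can write
\[
\gamma_\p=\prod_{j=1}^mT_{e,v_{j,\p}}T_{f,w_{j,\p}}\qquad(\p\in\Sigma),
\]
where $v_{j,\p},w_{j,\p}\in W_\p$ and $m$ is independent of $\p$. By the Chinese remainder theorem, there are $v_j,w_j\in W$ that lie in $J_\p$ for all $\p\notin\Sigma$ and are as close as we wish to $v_{j,\p},w_{j,\p}$ for $\p\in\Sigma$. Then $\gamma=\prod_jT_{e,v_j}T_{f,w_j}$ preserves $M_\p$ for $\p\notin\Sigma$, and is close to $\gamma_\p$ for $\p\in\Sigma$. Hence $\gamma N\subseteq M$.

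(ii) There are finitely many $\p$, and each $\gamma_\p$ has determinant $1$. So the $\gamma_\p$ are all products of the same even number of reflections. Approximating the vectors of these reflections by vectors of $V$, simultaneously at all $\p$, gives $\gamma\in O(V)$ with $\gamma N\subseteq M$.
\end{proof}

\end{document}
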